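\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Expect}[1]{{\mathbb E}\left[#1\right]}
\newcommand{\Prob}[1]{{\mathbb P}\left[#1\right]}
\newcommand{\Spheres}{\textnormal{\textsc{Spheres}}}
\newcommand{\Quad}{\mathcal Q}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Subsets of high-dimensional grids \\ with few points on every line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2003, Brass \& Knauer generalized the no-three-in-line problem by asking how many points of $\{1,\dots,n\}^d$ can be chosen with no $r$ on a line. The answer is at most $(r-1)n^{d-1}$. When $d$ is large in terms of $r$, the best constructions have been sets in convex position. These make no use of the value of $r$, and in 1963 Andrews proved that they have $O(n^{d-2+2/(d+1)})$ points. We pass this barrier for every $r\geq5$, and show that the true exponent is $d-1-O(1/r)$, uniformly in the dimension. Writing $f(n,d,r)$ for the maximum, we prove for all $d\geq 2$ and $2\leq m\leq n$ that
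\[ f(n,d,5)\geq \frac{n^{d-3/2}}{55\sqrt d},\qquad
   f(n,d,2m+1)\geq \frac{m}{4e}\,\frac{n^{d-1}}{(100dn)^{1/m}}. \]
The sets are unions of concentric spheres with random radii. The method also finds $f(n,d,r)$ asymptotically when $r/\log(dn)\to\infty$, and it extends from lines to all irreducible curves of bounded degree that do not lie on a sphere.
\end{abstract}

Let $f(n,d,r)$ be the largest number of points that can be chosen from the grid $[n]^d=\{1,\dots,n\}^d$ so that no $r$ of them are collinear. The case $d=2$, $r=3$ is Dudeney's no-three-in-line problem. The general question is due to Brass \& Knauer~\cite{BK}; see also \cite[Section 10.1]{BMP}. Covering the grid by lines parallel to an axis gives
\begin{equation}\label{equ:upper}
f(n,d,r)\leq (r-1)\,n^{d-1}.
\end{equation}
This is the right order of magnitude when $r>d$~\cite{BK}, and P\'or \& Wood~\cite{PW} showed that it is also right when $d=r=3$. For $r\leq d$, random selection gives
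\begin{equation}\label{equ:random}
f(n,d,r)\gg n^{d-d/(r-1)},
\end{equation}
and Lefmann~\cite{Lefmann} gained a further power of $\log n$. A theorem of B\'ar\'any \& Larman~\cite{BL} on lattice points in convex position gives
\begin{equation}\label{equ:convex}
f(n,d,r)\geq f(n,d,3)\gg n^{d-2+2/(d+1)}.
\end{equation}
Ghosal, Goenka \& Keevash~\cite{GGK} survey these bounds and record \eqref{equ:convex} as the better one throughout the range $3\leq r\leq d/2+1$. Thus, for each fixed $r$, the gap between the upper and lower bounds approached a full factor of $n$ as the dimension grew. The following consequence of our main theorem shows that the upper bound is the one near the truth.

\begin{corollary}\label{cor}
For all $n,d\geq2$,
\[ f(n,d,5)\geq \frac{n^{d-3/2}}{55\sqrt d}. \]
If $0<\epsilon\leq 1/2$ and $r\geq 2\lceil1/\epsilon\rceil+1$, then in every dimension $d$
\[ n^{d-1-\epsilon}\ll f(n,d,r)\ll n^{d-1}. \]
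\end{corollary}

Brass \& Knauer~\cite[Lemma 8]{BK} also reach the exponent $d-1-\epsilon$, but with $r$ of order $d/\epsilon$. The content of Corollary~\ref{cor} is that $r$ need not depend on the dimension at all.

\begin{theorem}\label{thm:main}
For all integers $d\geq2$ and $2\leq m\leq n$,
\[ f(n,d,2m+1)\geq \frac{m}{4e}\,\frac{n^{d-1}}{(100dn)^{1/m}}. \]
\end{theorem}

Taking $m=\lfloor (r-1)/2\rfloor$, this exceeds both \eqref{equ:random} and \eqref{equ:convex} by a power of $n$ whenever $5\leq r\leq d-2$. It locates the exponent in an interval of length $1/m$. We do not determine the exponent exactly, and we prove nothing new for $r=3$ or $r=4$.

Recent work has asked when \eqref{equ:upper} is sharp even in its constant. In the plane, equality holds for each $r\geq4$ and all large $n$~\cite{six}. In higher dimensions, Grebennikov \& Kwan~\cite{GK} proved that $f(n,d,k+1)\geq(1-\epsilon)kn^{d-1}$ provided that $k\leq n$ is sufficiently large in terms of $\epsilon$ and $d$. Our second theorem allows the dimension to be exponentially large in $k$, at the price of a logarithmic dependence on $n$.

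\begin{theorem}\label{thm:asymptotic}
Let $n,d\geq2$ and $0<\epsilon<1$. If $k$ is an integer with $128\,\epsilon^{-2}\log(dn)\leq k\leq n$, then
\[ (1-\epsilon)\,k\,n^{d-1}\leq f(n,d,k+1)\leq k\,n^{d-1}. \]
\end{theorem}

One can also ask for a set that has few points on every algebraic curve of bounded degree. Over finite fields this is studied by Lim, Nie \& Zeng~\cite{LNZ}, who find sets of optimal size whose intersection numbers grow with the dimension. In the grid, the dimension can again be removed, provided that we exclude one kind of curve. Call an irreducible curve in $\CC^d$ \emph{spherical} if $x_1^2+\dots+x_d^2$ is constant on it. No real line, parabola, hyperbola, or non-circular ellipse is spherical.

\begin{theorem}\label{thm:curves}
There is an absolute constant $C$ with the following property. For all integers $n,d\geq2$ and $D\geq1$, and all $0<\epsilon\leq1$, there is a set $A\subseteq[n]^d$ with
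\[ |A|\geq\frac{n^{d-1-\epsilon}}{6Dd} \]
that has at most $CD^4/\epsilon$ points on each irreducible non-spherical curve of degree at most $D$.
\end{theorem}

It is worth seeing where the dimension enters each of the earlier constructions. The algebraic ones~\cite{BK,PW,LW,ST} take the points of a variety modulo a prime $p$ of size about $n$. A hypersurface of degree less than $r$ has fewer than $r$ points on any line that it does not contain. When $d$ is large compared with the degree, however, it does contain lines. One must then impose more equations, and each of them costs a factor of $n$.

The random constructions~\cite{BK,Lefmann,GGK} keep each point independently and then delete a point from each collinear $r$-tuple. Suppose that the density is $1/n$. A line whose primitive direction vector has length about $H$ is expected to hold about $1/H$ of the chosen points, and about $H^d$ such lines pass through each point. The resulting sum of $H^{d-(r-1)}$ over powers of two is bounded only when $r>d+1$.

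The geometric constructions go back to Behrend~\cite{Behrend}. No line meets a sphere three times, and some sphere centered at the origin holds at least $n^{d-2}/d$ points of the grid. The extra factor in \eqref{equ:convex} comes from using the vertices of the convex hull of the lattice points in a ball; Elkin~\cite{Elkin} obtained a similar gain from a thin annulus. Here the loss in the exponent stays bounded as $d$ grows, but Andrews~\cite{Andrews} proved that no set in convex position can improve on \eqref{equ:convex}.

To avoid long arithmetic progressions, Rankin~\cite{Rankin} replaced Behrend's sphere by many concentric spheres. Squared distance from the origin is a quadratic function along a line, so he chose the squared radii to avoid consecutive values of any quadratic. That is not enough for us, because the points on a line may be spaced in any way.

We keep Rankin's spheres and choose their radii at random. Random radii, together with a union bound over quadratics, were used by Conlon \& Wu~\cite{CW} to avoid unit-spaced progressions in Euclidean Ramsey theory. Their advantage here is that the $H^d$ lines through a point give rise to only $O(d^2nH^3)$ different quadratics, so that $d$ leaves the exponent. The cost is that two points of a line can lie on the same sphere, and are then chosen together. We show that the quadratics for which this happens form a much smaller family. Counting the two families separately is what brings the argument down to five points on a line.

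\section{Notation}

Logarithms are natural, and $[n]=\{1,\dots,n\}$. The constants implied by $\ll$ and $\gg$ may depend on $d$ and $r$. From now on $n$ and $d$ are integers, both at least $2$, and a \emph{grid point} is an element of $[n]^d$. We write $\|x\|$ for the Euclidean length of $x$ and call $\|x\|^2$ its \emph{norm}. The norm of a grid point belongs to $[dn^2]$. For $S\subseteq[dn^2]$ put
\[ \Spheres(S):=\{x\in[n]^d\colon \|x\|^2\in S\}. \]

A \emph{$\delta$-random set} is a subset of $[dn^2]$ that contains each element independently with probability $\delta$.

The letter $H$ always denotes a power of two with $1\leq H\leq n$. For each $H$ we define two families of polynomials in $t$, where $a$, $b$ and $u$ are integers:
\begin{align*}
\Quad_H&:=\{at^2+2bt\colon\ 1\leq a\leq4dH^2,\ |b|\leq2dnH\},\\
\Quad_H^*&:=\{at^2-aut\colon\ 1\leq a\leq4dH^2,\ |u|\leq2n/H\}.
\end{align*}
For $P$ in either family, let
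\[ W_H(P):=\{P(t)\colon t\in\ZZ,\ |t|\leq n/H\}\setminus\{0\}. \]
Since $P(0)=0$, we have $|W_H(P)|\leq2n/H$.

We use B\'ezout's inequality in two forms. An irreducible curve of degree at most $D$ has at most $jD$ points on a hypersurface of degree $j$ that does not contain it. Two different irreducible curves of degree at most $D$ have at most $D^2$ points in common. We also use the Chernoff--Bernstein inequality: if $Y$ is a sum of independent random variables with values in $[0,1]$, and $\Expect{Y}\leq\mu$, then for $\tau>0$
\begin{equation}\label{equ:chernoff}
\Prob{Y\geq\mu+\tau}\leq\exp\left(-\frac{\tau^2}{2\mu+2\tau/3}\right).
\end{equation}

\section{Lemmas}

The first lemma records all that a union of concentric spheres can detect about a line.

\begin{lemma}[Norms along a line]\label{lem:line}
Let $\ell$ be a line containing at least two grid points, and let $x$ be one of them. There are an $H$ and a polynomial $P\in\Quad_H$ such that
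\[ \|y\|^2-\|x\|^2\in W_H(P)\cup\{0\} \]
for every grid point $y$ on $\ell$. No three points of $\ell$ have the same norm. If two different grid points of $\ell$ have the same norm, then $P\in\Quad_H^*$.
\end{lemma}

\begin{proof}
The integer points of $\ell$ are $x+tv$ with $t\in\ZZ$, where $v$ is a primitive integer vector. Let $h\geq1$ be the largest absolute value of a coordinate of $v$. If $x+tv$ is a grid point, then $|t|h\leq n-1$. This happens for some $t\neq0$, so $h\leq n-1$. Choose $H$ with $H\leq h<2H$. Every grid point of $\ell$ then has $|t|\leq n/H$.

Put $a=\|v\|^2$ and $b=x\cdot v$, so that
\[ \|x+tv\|^2-\|x\|^2=at^2+2bt=:P(t). \]
We have $1\leq a\leq dh^2\leq4dH^2$ and $|b|\leq dnh\leq2dnH$, and so $P\in\Quad_H$. As $a\neq0$, the polynomial $P$ takes no value three times.

Finally, suppose that $x+tv$ and $x+t'v$ are different grid points with the same norm. Dividing $P(t)-P(t')=0$ by $t-t'$ gives $2b=-au$, where $u=t+t'$ is an integer with $|u|\leq2n/H$. Hence $P\in\Quad_H^*$.
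\end{proof}

\begin{lemma}[There are few quadratics]\label{lem:few}
For every $H$,
\[ |\Quad_H|\leq20\,d^2nH^3\qquad\text{and}\qquad|\Quad_H^*|\leq20\,dnH. \]
\end{lemma}

\begin{proof}
There are $4dH^2$ choices of $a$. There are $4dnH+1\leq5dnH$ choices of $b$. Because $H\leq n$, there are at most $4n/H+1\leq5n/H$ choices of $u$.
\end{proof}

\begin{lemma}[A small set catches few random radii]\label{lem:catch}
Let $S$ be a $\delta$-random set, $W$ a finite set of integers, and $j$ a positive integer. Then
\[ \Prob{|S\cap W|\geq j}\leq\frac{(\delta|W|)^j}{j!}\leq\left(\frac{e\delta|W|}{j}\right)^j. \]
\end{lemma}

\begin{proof}
Each of the at most $|W|^j/j!$ subsets of $W$ of size $j$ lies in $S$ with probability at most $\delta^j$. The second inequality follows from $j!\geq(j/e)^j$.
\end{proof}

The last lemma is needed only for Theorem~\ref{thm:curves}. Put $\rho:=n\sqrt d$, and note that $\rho\geq2$. For a curve $\Gamma\subseteq\CC^d$, let
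\[ T(\Gamma):=\{y\in\Gamma\cap\ZZ^d\colon\|y\|\leq\rho\},\qquad
   W(\Gamma):=\{\|y\|^2\colon y\in T(\Gamma)\}. \]
Every grid point of $\Gamma$ lies in $T(\Gamma)$.

\begin{lemma}[Curves have few sets of norms]\label{lem:curves}
Every irreducible curve $\Gamma$ of degree at most $D$ has $|W(\Gamma)|\leq3D\rho$. As $\Gamma$ ranges over those such curves with $|T(\Gamma)|>D^2$, at most $\rho^{C_1D^3}$ different sets $W(\Gamma)$ occur, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Some coordinate is not constant on $\Gamma$. It takes at most $2\rho+1\leq3\rho$ values on $T(\Gamma)$, and by B\'ezout's inequality it takes each of them at most $D$ times. This proves the first claim.

For the second, we describe $\Gamma$ in coordinates adapted to its own span. Suppose that $|T(\Gamma)|>D^2$. Let $V\subseteq\RR^d$ be the linear span of $T(\Gamma)$, and let $g=\dim V\geq1$. A hyperplane containing $T(\Gamma)$ has more than $D$ points on $\Gamma$, and so contains $\Gamma$. Therefore $\Gamma$ lies in the complex span of $V$. Moreover $g\leq D+1$. Otherwise $T(\Gamma)$ would have $D+2$ linearly independent points, and some hyperplane would contain $D+1$ of them but not the last.

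Choose linearly independent $y_1,\dots,y_g\in T(\Gamma)$. The lattice $\Lambda:=V\cap\ZZ^d$ has a basis $b_1,\dots,b_g$ in which each $b_i$ is a combination of $y_1,\dots,y_i$ with coefficients in $[0,1]$. Indeed, take for $b_i$ a point of $\Lambda$ in the span of $y_1,\dots,y_i$ with the least positive coefficient of $y_i$, and reduce its other coefficients modulo $1$. Thus $\|b_i\|\leq g\rho$, and the Gram matrix $G=(b_i\cdot b_j)$ is one of at most $(2g^2\rho^2+1)^{g^2}$ integer matrices.

In the coordinates given by this basis, $\Lambda$ becomes $\ZZ^g$, the norm becomes $z^{\mathsf T}Gz$, and $\Gamma$ becomes an irreducible curve $\Gamma'\subseteq\CC^g$ of degree at most $D$. Consider the set
\[ E_G:=\{z\in\ZZ^g\colon z^{\mathsf T}Gz\leq\rho^2\}. \]
Different points of $\Lambda$ are at distance at least $1$, so a comparison of volumes gives $|E_G|\leq(2\rho+1)^g\leq(3\rho)^g$. The curve $\Gamma'$ passes through $D^2+1$ points of $E_G$, and by B\'ezout's inequality those points determine it. Since
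\[ W(\Gamma)=\{z^{\mathsf T}Gz\colon z\in\Gamma'\cap E_G\}, \]
the number of possibilities for $W(\Gamma)$ is at most
\[ \sum_{g=1}^{D+1}(2g^2\rho^2+1)^{g^2}\,(3\rho)^{g(D^2+1)}. \]
As $\rho\geq2$, this is at most $\rho^{C_1D^3}$ for an absolute constant $C_1$.
\end{proof}

\section{A random choice and a deletion}

Different spheres hold very different numbers of grid points. To avoid having to count them, we arrange that every radius is likely to survive the deletion.

\begin{proposition}[Choice of radii]\label{prop:radii}
Let $2\leq m\leq n$, and set
\[ \beta:=(100dn)^{-1/m},\qquad\delta:=\frac{m\beta}{2en}. \]
There is a random set $S\subseteq[dn^2]$ with the following two properties.
\begin{enumerate}
\item For every outcome, no $2m+1$ points of $\Spheres(S)$ are collinear.
\item For every $s\in[dn^2]$, we have $\Prob{s\in S}\geq\delta/2$.
\end{enumerate}
\end{proposition}

Since $m\leq n$, we have $\delta<1$. Let $S_0$ be a $\delta$-random set. Call an integer $s\in[dn^2]$ \emph{crowded} if, for some $H$, either
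\begin{align}
|S_0\cap(s+W_H(P))|&\geq2m&&\text{for some }P\in\Quad_H,\text{ or}\label{equ:crowded1}\\
|S_0\cap(s+W_H(P))|&\geq m&&\text{for some }P\in\Quad_H^*.\label{equ:crowded2}
\end{align}
We take $S$ to be the set of elements of $S_0$ that are not crowded.

\subsection{Proof of the first property}

Suppose that a line $\ell$ contains $2m+1$ points of $\Spheres(S)$. Let $x$ be one of them, put $s=\|x\|^2\in S$, and take $H$ and $P$ from Lemma~\ref{lem:line}. The norm of each of the $2m+1$ points either equals $s$ or lies in $S_0\cap(s+W_H(P))$.

If the $2m+1$ norms are all different, then $2m$ of them differ from $s$, and \eqref{equ:crowded1} holds. If two of them are equal, then $P\in\Quad_H^*$. No norm occurs three times, so there are still at least $m+1$ different norms. At least $m$ of these differ from $s$, and \eqref{equ:crowded2} holds. In both cases $s$ is crowded, which contradicts $s\in S$.

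\subsection{Proof of the second property}

Fix $s\in[dn^2]$. Our choice of $\delta$ gives
\[ e\delta\,|W_H(P)|\leq\frac{2en\delta}{H}=\frac{m\beta}{H}. \]
By Lemma~\ref{lem:catch}, for given $H$ and $P$ the inequality in \eqref{equ:crowded1} holds with probability at most $(\beta/(2H))^{2m}$, and the inequality in \eqref{equ:crowded2} holds with probability at most $(\beta/H)^m$. Lemma~\ref{lem:few} now yields
\[ \Prob{s\text{ is crowded}}
   \leq20\,d^2n\,4^{-m}\beta^{2m}\sum_HH^{3-2m}+20\,dn\,\beta^m\sum_HH^{1-m}. \]
Because $m\geq2$, both exponents of $H$ are at most $-1$. Since $H$ runs over powers of two, both sums are at most $2$. Substituting $\beta^m=1/(100dn)$, we get
\[ \Prob{s\text{ is crowded}}\leq\frac{40}{16\cdot10^4\,n}+\frac{40}{100}<\frac12. \]

None of the sets $W_H(P)$ contains $0$. Whether $s$ is crowded therefore depends only on $S_0\setminus\{s\}$, and is independent of the event $s\in S_0$. It follows that
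\[ \Prob{s\in S}=\delta\cdot\Prob{s\text{ is not crowded}}\geq\delta/2, \]
and Proposition~\ref{prop:radii} is proved.

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

Let $S$ be the random set of Proposition~\ref{prop:radii}. By the second property,
\[ \Expect{|\Spheres(S)|}=\sum_{x\in[n]^d}\Prob{\|x\|^2\in S}
   \geq\frac\delta2\,n^d=\frac{m}{4e}\,\frac{n^{d-1}}{(100dn)^{1/m}}. \]
Some outcome is at least this large, and by the first property it has no $2m+1$ collinear points. This proves Theorem~\ref{thm:main}.

For $m=2$ the bound is $n^{d-3/2}/(20e\sqrt d)$, and $20e<55$. For the second part of Corollary~\ref{cor}, take $m=\lceil1/\epsilon\rceil$, note that $f(n,d,r)$ is nondecreasing in $r$, and use \eqref{equ:upper} for the upper bound.

\subsection{Proof of Theorem~\ref{thm:asymptotic}}

The upper bound is \eqref{equ:upper}. For the lower bound no deletion is needed. Let $S$ be a $\delta$-random set with $\delta=(1-\epsilon/2)k/n$, and let $A=\Spheres(S)$.

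Consider a line $\ell$ that has $K\geq2$ grid points. These are $x+tv$ for $0\leq t<K$, with a suitable grid point $x$ and a primitive vector $v$, and $K\leq n$. Their norms are $s+2bt+at^2$, where $s=\|x\|^2$ and $a=\|v\|^2$ lie in $[dn^2]$, and $b=x\cdot v$ satisfies $|b|\leq dn^2$. The random variable $|A\cap\ell|$ depends on $\ell$ only through the quadruple $(s,a,b,K)$. The number of such quadruples is at most
\[ (dn^2)^2\,(2dn^2+1)\,n\leq3d^3n^7\leq(dn)^7. \]

Each norm occurs at most twice on $\ell$. Hence $Y=\frac12|A\cap\ell|$ is a sum of independent random variables with values in $[0,1]$, one for each norm, and
\[ \Expect{Y}=\delta K/2\leq\mu:=(1-\epsilon/2)\,k/2. \]
Apply \eqref{equ:chernoff} with $\tau=\epsilon k/4$. Then $\mu+\tau=k/2$ and $2\mu+2\tau/3\leq k$, so
\[ \Prob{|A\cap\ell|\geq k}\leq\exp(-\epsilon^2k/16)\leq(dn)^{-8}. \]
Let $F$ be the event that some line contains at least $k$ points of $A$. Summing over the quadruples, and using $\epsilon k\geq2$, we find that
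\[ \Prob{F}\leq\frac1{dn}\leq\frac{\epsilon k}{2n}. \]
Since $|A|\leq n^d$ always,
\[ \Expect{|A|\,\mathbf 1_{F^c}}\geq\delta n^d-n^d\,\Prob{F}\geq(1-\epsilon)\,k\,n^{d-1}. \]
Some outcome outside $F$ is at least this large, which proves the theorem.

\subsection{Proof of Theorem~\ref{thm:curves}}

Recall that $\rho=n\sqrt d\geq2$. Set
\[ \delta:=\frac1{3D\rho^{1+\epsilon}},\qquad
   j:=\left\lceil\frac{(C_1+6)D^3}{\epsilon}\right\rceil, \]
let $S$ be a $\delta$-random set, and let $A=\Spheres(S)$. Let $F$ be the event that $|S\cap W(\Gamma)|\geq j$ for some irreducible curve $\Gamma$ of degree at most $D$ with $|T(\Gamma)|>D^2$. By Lemma~\ref{lem:curves} we have $\delta|W(\Gamma)|\leq\rho^{-\epsilon}$. Lemmas~\ref{lem:catch} and~\ref{lem:curves} then give
\[ \Prob{F}\leq\rho^{C_1D^3}\rho^{-\epsilon j}\leq\rho^{-6D^3}\leq\delta/2, \]
where the last step uses $2/\delta\leq6D\rho^2\leq\rho^{D+5}$. As in the previous proof, some outcome outside $F$ has
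\[ |A|\geq\frac\delta2\,n^d=\frac{n^{d-1-\epsilon}}{6D\,d^{(1+\epsilon)/2}}\geq\frac{n^{d-1-\epsilon}}{6Dd}. \]

Fix such an outcome, and let $\Gamma$ be an irreducible non-spherical curve of degree at most $D$. If $|T(\Gamma)|\leq D^2$, then $|A\cap\Gamma|\leq D^2$. Otherwise the points of $A\cap\Gamma$ have fewer than $j$ different norms. Since $\Gamma$ is not spherical, B\'ezout's inequality shows that each norm occurs on it at most $2D$ times. In either case $|A\cap\Gamma|\leq2Dj\leq CD^4/\epsilon$ for an absolute constant $C$.

\section{Further Thoughts}

Five is the smallest value of $r$ for which concentric spheres can be expected to help. Suppose that $d\geq8$, and that $s<s'\leq4s$ are integers congruent modulo $3$. By Lagrange's theorem there are $u\in\ZZ^4$ and $w\in\ZZ^{d-4}$ with $\|u\|^2=(s'-s)/3$ and $\|w\|^2=s-\|u\|^2$. The four points $(\pm u,w)$ and $(\pm2u,w)$ are collinear, and their norms are $s$ and $s'$. So if a union of complete spheres about the origin of $\ZZ^d$ has no four collinear points, it uses at most three squared radii from $[s,4s]$. We do not know whether $f(n,d,3)$ or $f(n,d,4)$ is $\gg n^{d-2+c}$ for a constant $c>0$ independent of $d$.

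The main question left open is whether a single value of $r$ gives $f(n,d,r)\geq n^{d-1-o(1)}$ in every dimension. Our loss of $n^{1/m}$ comes from the terms with small $H$, that is, from lines with short direction vectors. Taken alone, those lines are easy to handle. If $p$ is a prime between $n$ and $2n$, then some congruence $\|x\|^2\equiv c\pmod p$ has at least $n^{d-1}/2$ solutions in the grid, and at most two of them lie on any line whose primitive direction $v$ has $\|v\|^2<p$. We have not found a way to combine this with random radii without paying for both.

Brass \& Knauer also asked about planes and flats of higher dimension. Our argument does not reach them, for the same reason that Theorem~\ref{thm:curves} omits spherical curves: all the grid points on a circle contained in one of our spheres are chosen together.

\end{document}
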